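\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hypo}[theo]{Hypothesis}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\bf\roman*.},ref={\roman*}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gh}{\widehat\Gamma}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Almost periodic vibrations of a string against a point obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

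\begin{abstract}
We study the long-time behavior of a string with fixed ends whose displacement is bounded from below at one interior point. Periodic and almost periodic motions have been known since the early 1980s for an obstacle placed at the middle of the string. We prove that, for every position and every height of the obstacle, all motions of finite energy are almost periodic in the energy space. For a dense set of data, we express the solution as the value of a minimum-cost flow problem on a plane graph. This formula gives estimates that are uniform in time and pass to the limit.
\end{abstract}

\tableofcontents

\section{Introduction}

Given $\ell>0$, $\xi\in(0,\ell)$ and $h\in\R$, we are interested in the unilateral problem
\begin{equation}\label{Main}
\left\{
\begin{aligned}
&\partial_t^2u-\partial_x^2u=\mu\otimes\delta_\xi, &\quad& (t,x)\in\R\times(0,\ell),\\
&u(t,0)=u(t,\ell)=0,\qquad u(t,\xi)\ge -h, && t\in\R,\\
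&\mu\ge0,\qquad \supp\mu\subset\{t\in\R\mid u(t,\xi)=-h\}.
\end{aligned}
\right.
\end{equation}
Here $u$ is the displacement of a string of length $\ell$, a rigid obstacle sits at the point $(\xi,-h)$, and the unknown measure $\mu$ is the force exerted by the obstacle. By a \emph{motion} we mean a solution such that $t\mapsto(u(t),\partial_tu(t))$ is continuous from $\R$ to the energy space $\mathsf X=H^1_0(0,\ell)\times L^2(0,\ell)$. Without the obstacle, all motions are $2\ell$-periodic. We ask whether the following weaker property survives in its presence.

\begin{defi}
A continuous function $f$ from $\R$ to a Banach space is \emph{almost periodic} if, for every $\eta>0$, there exists $T>0$ such that each interval of length $T$ contains some $\tau$ with $\sup_{t\in\R}\norm{f(t+\tau)-f(t)}\le\eta$.
\end{defi}

The analysis of strings with obstacles goes back to Amerio and Prouse \cite{AP} (see also \cite{SchConcave}, and \cite{FRF} for a review). Point obstacles were considered by Amerio \cite{Amerio}, Citrini \cite{Citrini} and Schatzman \cite{SchPoint}. By these works the Cauchy problem is well posed and, in contrast with the case of a continuous obstacle, conservation of energy follows from the equations. Point obstacles also appear in musical acoustics, where an obstacle close to one end models the bridge of the tanpura \cite{Issanchou}.

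The long-time behavior was investigated by Cabannes and Haraux \cite{Cab81,HC,Cab84,CabSurvey}. They obtained periodic and almost periodic motions for a straight obstacle parallel to the rest position. For \eqref{Main}, the closest results are those of Cabannes \cite{Cab81,Cab84}, who proved similar statements for strings released from rest, under conditions on the initial shape, when $\xi=\ell/2$. In that case the waves leaving the obstacle in the two directions return to it at the same time. In general the two return times are different, and they are incommensurable when $\xi/\ell\notin\mathbb Q$. To our knowledge, for an off-center obstacle it was not known whether general motions are almost periodic, nor even whether they have precompact range in $\mathsf X$. Such questions tend to be difficult for conservative nonlinear strings: for the equation $\partial_t^2u-\partial_x^2u+u^3=0$, precompactness is among the open problems discussed in \cite[Section 3]{Haraux}.

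We answer both questions for \eqref{Main}, with no restriction on the obstacle or on the data.

\begin{theo}\label{MainTheo}
Let $\xi\in(0,\ell)$ and $h\in\R$. For every motion $u$ of \eqref{Main}, the function $t\mapsto(u(t),\partial_tu(t))$ is almost periodic with values in $\mathsf X$. In particular, its range is precompact in $\mathsf X$.
\end{theo}

Thus the string keeps returning arbitrarily close to its initial state. Moreover, the impacts produce no cascade of energy: the energy carried by the Fourier modes of order larger than $n$ tends to $0$ as $n\to\infty$, uniformly in time.

The proof goes through an explicit formula. When $\xi/\ell$ is rational and the data are generic step functions, an optimization problem over lattice paths on a torus defines a plane graph $\Gamma$, and the solution is given by the minimal cost of integer flows on $\Gamma$. A time translation then amounts to moving one point along the boundary of each face of $\Gamma$. The number of faces need not stay bounded when one approximates general data. However, the effect of each point is bounded, for all times, by its distance to a fixed line, and the faces close to that line have a uniformly small total contribution.

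Several of these ideas come from integrable systems. The interaction at the obstacle is a form of Pitman's transformation, which also governs the box-ball system \cite{CKST}. The graph $\Gamma$ is a tropical spectral curve and our cost function is a tropical theta function in the sense of Mikhalkin and Zharkov \cite{MZ}. Such objects were used by Inoue and Takenawa \cite{IT} to solve the ultradiscrete periodic Toda lattice (see also \cite{IKT}). The construction of $\Gamma$ is modeled on the spectral theory of dimers \cite{KO,Fock}, whose tropical limit is studied in \cite{BB,George}. Lemma~\ref{LemmCost}.\ref{Exchange} is an exchange inequality of the kind familiar in discrete convex analysis \cite{Murota}, and our summability estimate plays the role of Widom's condition in \cite{SY}. The finite-dimensional results just quoted give no estimates uniform in the number of faces, and we prove directly everything that we use.

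Section~\ref{SecPrelim} rewrites \eqref{Main} as a system with two delays. The explicit formula is established in Section~\ref{SecExplicit}, and Theorem~\ref{MainTheo} is deduced from it in Section~\ref{SecProof}. Two technical proofs are postponed to the appendices.

\section{Notation and preliminary facts}\label{SecPrelim}

We write $\norm{\cdot}_p$ for the norm of $L^p(0,1)$, and we set $x^+=\max(x,0)$ and $\osc f=\sup f-\inf f$.

We shall often use the standard decomposition of flows. On a finite graph, an integer-valued function $\varphi$ on the oriented edges is a sum of simple cycles and simple paths. Each of them follows the direction of $\varphi$, and the paths go from vertices with net outflow to vertices with net inflow. Any partial sum $\pi$ of such a decomposition is called a \emph{part} of $\varphi$. It satisfies $\pi(\varphi-\pi)\ge0$ on every edge.

\subsection{Traveling waves and well-posedness}

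After rescaling $t$ and $x$, we assume that $\ell=1/2$, and we set $\alpha=2\xi$ and $\beta=1-\alpha$. On each side of the obstacle a motion solves the free wave equation, so that
\[
u(t,x)=\begin{cases}
A(t+\xi-x)-A(t+\xi+x), & 0\le x\le\xi,\\
B(t+1-\xi-x)-B(t-\xi+x), & \xi\le x\le 1/2,
\end{cases}
\]
with $A,B\in H^1_{\rm loc}(\R)$, each unique up to an additive constant. The continuity of $u$ at $\xi$ and the constraint read
\begin{equation}\label{EqY}
y(t):=A(t)-A(t+\alpha)=B(t+\beta)-B(t)\ge-h .
\end{equation}
Set $R(t)=B(t+\beta)-A(t)=B(t)-A(t+\alpha)$. Then $\mu=\partial_xu(\cdot,\xi^-)-\partial_xu(\cdot,\xi^+)=2R'$, and the last line of \eqref{Main} becomes
\begin{equation}\label{EqR}
R'\ge0\quad\text{and}\quad (y+h)R'=0\qquad\text{almost everywhere.}
\end{equation}

\begin{defi}
A \emph{solution with parameters $(\alpha,h)$} is a pair $A,B\in H^1_{\rm loc}(\R)$ satisfying \eqref{EqY} and \eqref{EqR}. It is \emph{normalized} if $A(0)=B(0)=0$. Its \emph{state} at time $t$ is the function $z(t)\in L^2(0,1)$ given by
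\[
z(t)(s)=\begin{cases}B'(t+s), & 0<s<\beta,\\ A'(t+s-\beta), & \beta<s<1.\end{cases}
\]
\end{defi}

The pair $(u(t),\partial_tu(t))$ is a fixed linear function of $z(t)$, and $\int_0^{1/2}(|\partial_tu|^2+|\partial_xu|^2)\,dx=2\norm{z(t)}_2^2$. Theorem~\ref{MainTheo} therefore says that $z$ is almost periodic in $L^2(0,1)$. By \eqref{EqY}, the initial state $w=z(0)$ satisfies
\begin{equation}\label{Compat}
\int_0^1w=0,\qquad Q:=h+\int_0^\beta w\ge0 .
\end{equation}

The next proposition contains the well-posedness facts that we need. They are essentially in \cite{SchPoint}, and a short proof is given in Appendix~\ref{AppWellPosed}.

\begin{prop}\label{PropWellPosed}
\begin{enumerate}
\item\label{Unique} A normalized solution is determined by its parameters and its initial state, and $\norm{z(t)}_2$ does not depend on $t$.
\item\label{Closed} Let $(A_n,B_n)$ be normalized solutions with bounded initial states $z_n(0)$ and with parameters $(\alpha_n,h_n)\to(\alpha,h)\in(0,1)\times\R$. Along a subsequence, they converge locally uniformly to a solution with parameters $(\alpha,h)$, and $z_n(0)$ converges weakly to its initial state.
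\end{enumerate}
\end{prop}

\subsection{An example}

Differentiating \eqref{EqY}, one finds that, for almost every $t$, the outgoing pair $(A'(t+\alpha),B'(t+\beta))$ equals $(B'(t),A'(t))$ if $y(t)>-h$ and $(A'(t),B'(t))$ if $y(t)=-h$.

\begin{expl}
Let $\alpha=1/2$ and $0<h<c/2$, and take $w=c$ on $(0,1/2)$ and $w=-c$ on $(1/2,1)$. This is a string plucked at its middle. It reaches the obstacle at time $t_1=\frac14+\frac h{2c}$, stays in contact until time $\frac12$, and recovers its initial state at time $\frac12+t_1$. The motion is periodic with period $\frac34+\frac h{2c}$.
\end{expl}

Since the period depends on the amplitude, nearby motions do not stay close for all times. Hence almost periodicity cannot come from a contraction property, and it does not extend automatically from a dense set of data to its closure.

\section{Explicit solution for step data}\label{SecExplicit}

Throughout this section, $\alpha$, $h$ and $w$ satisfy \eqref{Compat} and the following assumption.

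\begin{hypo}\label{HypoStep}
One has $\alpha=p/N$ for integers $0<p<N$, and $w$ is constant on each \emph{cell} $I_c=(c/N,(c+1)/N)$, $0\le c<N$. The number $Q$ and the values of $w$ on $I_1,\dots,I_{N-1}$ are linearly independent over $\mathbb Q$. In particular, $Q>0$.
\end{hypo}

Let $q=N/\gcd(p,N)\ge2$ and extend $w$ to a $1$-periodic function. Denote by $w^{(1)}(t)>\dots>w^{(q)}(t)$ the numbers $w(t+i/q)$, $0\le i<q$, in decreasing order. Set $\psi_j(t)=\int_0^tw^{(j)}$ and $\kappa_j=\psi_j(1)$. Then $\kappa_1>\dots>\kappa_q$ and, since $w^{(j)}$ is $1/q$-periodic,
\begin{equation}\label{PsiShift}
\psi_j(t+\tau)=\psi_j(t)+\tau\kappa_j\qquad\text{for }\tau\in\alpha\Z+\beta\Z .
\end{equation}

\subsection{A family of circulation problems}

Let $\mathcal G$ be the directed multigraph with vertex set $\Z/N\Z$ whose edges are the \emph{steps} $c\to c+1$ and the \emph{jumps} $c\to c-p$. The jump leaving $0$ is called \emph{special}. An integer-valued function $\varphi$ on the edges is \emph{admissible} if it equals $0$ or $1$ on each step, is at least $-1$ on the special jump, and is nonnegative on the other jumps. It is a \emph{circulation} if, in addition, inflow equals outflow at each vertex.

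For an admissible $\varphi$, let $S$ be the union of the cells $I_c$ such that $\varphi(c\to c+1)=1$, let $\sigma$ be the measure of $S$, and let $k$ be the sum of $\varphi$ over the jumps. Set $\varepsilon=1$ if $\varphi=-1$ on the special jump, and $\varepsilon=0$ otherwise. For $P=(\lambda,\kappa)$ in the half-plane $\lambda\ge0$, the \emph{gain} of $\varphi$ is
\[
W_P(\varphi)=\int_Sw-Q\varepsilon-\lambda k-\kappa\sigma .
\]
The gain is a sum over the edges of concave functions. Hence, if $\varphi_0,\varphi_1$ are admissible and $\pi$ is a part of $\varphi_1-\varphi_0$, then $\varphi_0+\pi$ and $\varphi_1-\pi$ are admissible and
\begin{equation}\label{Concave}
W_P(\varphi_0+\pi)+W_P(\varphi_1-\pi)\ge W_P(\varphi_0)+W_P(\varphi_1).
\end{equation}
We define
\[
F(P)=\max\{W_P(\varphi)\mid\varphi\text{ is a circulation}\},\qquad U=\lambda+\alpha\kappa,\qquad V=\lambda-\beta\kappa .
\]

The total displacement $N\sigma-pk$ of a circulation is a multiple of $N$, so that $\sigma-\alpha k\in\Z$. The jumps form disjoint cycles of length $q$, which we call \emph{orbits}. Summing the conservation law over each orbit shows that a union of cells $S$ comes from a circulation if and only if it is \emph{balanced}, meaning that the number of points of $t+\frac1q\Z$ in $S$ is the same for almost every $t$. The circulation is then determined by $S$ up to a constant on each orbit. Among the circulations with given $(S,\varepsilon)$ there is thus a smallest one, and it is the only one that can be optimal when $\lambda>0$.

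It follows that $F$ is the maximum of finitely many affine functions. The closed two-dimensional convex regions on which $F$ equals one of them are its \emph{faces}. A segment or ray common to two faces is an \emph{edge} of $F$. We refer to the line $\lambda=0$ as the \emph{axis}.

\begin{lemm}\label{LemmFaces}
\begin{enumerate}
\item\label{Generic} In the interior of a face $O$ there is a unique optimal circulation $\varphi_O$. If $O^+$ and $O^-$ share an edge, then $\varphi_{O^+}-\varphi_{O^-}$ is a simple cycle.
\item\label{Unbounded} There are three unbounded faces $O_0$, $O_q$, $O_\infty$, on which $F$ equals $0$, $-\kappa$, $V-h$, respectively. Their sets $S$ are $\emptyset$, $(0,1)$, $(0,\beta)$, and their circulations vanish on all non-special jumps. Every other face has $k\ge1$ and $0<\sigma<1$, and its points satisfy
\begin{equation}\label{FaceBounds}
\lambda k\le\norm w_1,\qquad \kappa\sigma\le\norm w_1,\qquad-\kappa(1-\sigma)\le\norm w_1 .
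\end{equation}
\item\label{Axis} The faces meeting the axis are $O_0,O_1,\dots,O_q$, where, for $j\ge1$, $O_j$ has $\varepsilon=0$ and $S=\{w\ge w^{(j)}\}$. The edges meet the axis at the points $o_j=(0,\kappa_j)$, $1\le j\le q$. Only one edge ends at $o_j$, and it separates $O_{j-1}$ from $O_j$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\varphi_i$ be distinct circulations, optimal at a point with $\lambda>0$. Suppose that rational numbers $r_i$ satisfy $\sum r_i=\sum r_ik_i=\sum r_i\sigma_i=0$. Then $\sum r_i(\int_{S_i}w-Q\varepsilon_i)=0$. By Hypothesis~\ref{HypoStep}, $\sum r_i\varepsilon_i=0$ and $\sum r_i\mathbf 1_{S_i}$ is constant, hence zero since its mean is zero. Now the pairs $(\mathbf 1_{S_i},\varepsilon_i)$ are distinct vertices of a cube, and any two or three such vertices are affinely independent. The slopes $(k,\sigma)$ of optimal circulations coincide in the interior of a face and are collinear in the interior of an edge. So there is one optimal circulation in the first case, and there are two in the second. By \eqref{Concave}, a nonzero proper part of $\varphi_{O^+}-\varphi_{O^-}$ would yield a third one. This proves~\ref{Generic}.

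A circulation with $\sigma\in\{0,1\}$ is constant, hence nonnegative, on each orbit. The best such circulations have gains $0$ and $-\kappa$. This covers the case $k=0$. The only circulation with $k<0$ has $k=-1$, $\varepsilon=1$, $S=(0,\beta)$, and gain $V-h$. On the face of any other circulation, the inequalities $\int_Sw-\lambda k-\kappa\sigma\ge\max(0,-\kappa)\ge-\kappa\sigma$ give \eqref{FaceBounds}, so this face is bounded. Thus $F=\max(0,-\kappa,V-h)$ outside a compact set, which proves~\ref{Unbounded}.

On the axis, an optimal circulation has $\varepsilon=0$, since otherwise adding $1$ on the orbit of the special jump would increase the gain by $Q$. Among balanced sets of measure $j/q$, the integral $\int_S(w-\kappa)$ is maximal only for $S=\{w\ge w^{(j)}\}$, where it equals $\frac1q\sum_{i\le j}(\kappa_i-\kappa)$. Since a face is determined by $(S,\varepsilon)$, \ref{Axis} follows.
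\end{proof}

\subsection{The spectral curve}

By Lemma~\ref{LemmFaces}, exactly two edges are rays. The first separates $O_\infty$ from $O_q$, lies on the line $U=h$, and has $\kappa\to-\infty$. The second separates $O_\infty$ from $O_0$, lies on the line $V=h$, and has $\kappa\to+\infty$. We denote their origins by $a$ and $b$, respectively. These points may coincide. They are not on the axis, and
\begin{equation}\label{UaVb}
U(a)=V(b)=h .
\end{equation}

\begin{defi}
The \emph{spectral curve} $\Gamma$ is the union of the bounded edges of $F$. The points $o_1,\dots,o_q$ are its \emph{ends}, and $\Gh$ is the graph obtained by gluing them into one point $o$.
\end{defi}

From each vertex off the axis there starts an edge along which $\lambda$ decreases, so $\Gh$ is connected. It is a planar graph whose bounded faces are those of $F$. Their boundaries are therefore simple cycles forming a basis of the cycle space of $\Gh$.

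On an edge separating $O^+$ from $O^-$, we use the parameter $s$ defined by
\begin{equation}\label{Param}
\frac{d\kappa}{ds}=k(O^+)-k(O^-),\qquad\frac{d\lambda}{ds}=-\bigl(\sigma(O^+)-\sigma(O^-)\bigr).
\end{equation}
Exchanging $O^+$ and $O^-$ reverses the orientation, and $O^+$ always lies on the same side of the oriented edge. All lengths, distances and integrals on $\Gamma$ and $\Gh$ refer to $s$.

A \emph{form} is a piecewise constant function on the oriented edges of $\Gamma$ that changes sign with the orientation. An example is the derivative $df$ of a continuous piecewise affine function $f$ on $\Gamma$. If $\partial\omega(P)$ denotes the net inflow of the form $\omega$ at $P$, then
\begin{equation}\label{Parts}
\int_\Gamma\omega\,df=\sum_{P\in\Gamma}f(P)\,\partial\omega(P).
\end{equation}
A \emph{flow} is an integer-valued form. A \emph{divisor} is a finite formal sum $D=\sum n_PP$, with $n_P\in\Z$, of points of $\Gamma$ other than the ends, and we write $f(D)=\sum n_Pf(P)$. The point $o$ is counted as the zero divisor. The divisor of a flow is $\dv\omega=\sum\partial\omega(P)P$, the ends being omitted.

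Given an integer-valued function $f$ on the set of faces, let $\nabla f$ be the flow equal to $f(O^+)-f(O^-)$ on the edge \eqref{Param}. For instance, $dU=\nabla(\alpha k-\sigma)$ and $dV=\nabla(-\beta k-\sigma)$ are flows. If the two rays are included, $\nabla f$ is conserved at every vertex off the axis. As $U$ increases along the ray issued from $b$ and $V$ increases along the ray issued from $a$, removing the rays gives
\begin{equation}\label{DivNabla}
\dv\nabla f=\bigl(f(O_0)-f(O_\infty)\bigr)b+\bigl(f(O_\infty)-f(O_q)\bigr)a,\qquad\dv dU=b,\qquad\dv dV=a .
\end{equation}

For $0\le c<N$ and a face $O$, let $S_c(O)$ be the value of $\varphi_O$ on the step $c\to c+1$, and let $H_c(O)$ be the sum of its values on the jumps leaving $1,\dots,c$. The following lemma, proved in Appendix~\ref{AppPotential}, provides the form $\zeta$ that encodes the initial state.

\begin{lemm}\label{LemmPotential}
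There exist a form $\zeta$ and continuous piecewise affine functions $\Psi_0,\dots,\Psi_N$ on $\Gamma$ such that $\Psi_i(o_j)=\psi_j(i/N)$ for all $i,j$ and, for $0\le c<N$ and $i\in\{c,c+1\}$,
\[
|\zeta+d\Psi_i-\nabla H_c|\le\tfrac12,\qquad|\zeta+d\Psi_i-\nabla(H_c+S_c)|\le\tfrac12\qquad\text{almost everywhere on }\Gamma .
\]
\end{lemm}

\subsection{Flows of minimal cost}

For $t\in\R$, a flow $\omega$, divisors $D,E$ and a point $P\in\Gh$, we set
\begin{gather*}
J_t(\omega)=\int_\Gamma\Bigl(\frac{\omega^2}2+\zeta\omega\Bigr)+\sum_{j=1}^q\psi_j(t)\,\partial\omega(o_j),\\
\rho_t(D)=\min\{J_t(\omega)\mid\dv\omega=D\},\qquad g_{E,P}(t)=\rho_t(E)-\rho_t(E+P).
\end{gather*}
The flows with divisor $D$ form a translate of a lattice of finite rank, on which $J_t$ is coercive, locally uniformly in $t$. So the minimum is attained, and $t\mapsto\rho_t(D)$ is continuous and piecewise affine. Outside a discrete set of times, its derivative equals $\sum_jw^{(j)}(t)\,\partial\omega(o_j)$ for every minimizer $\omega$.

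For any flows $\omega_0,\omega_1,\pi$, one has
\begin{equation}\label{Quadratic}
J_t(\omega_0+\pi)+J_t(\omega_1-\pi)=J_t(\omega_0)+J_t(\omega_1)-\int_\Gamma\pi\,(\omega_1-\omega_0-\pi).
\end{equation}
We decompose flows in the graph $\Gh$. If $\pi$ is a part of $\omega_1-\omega_0$, the last integral is nonnegative. Consequently, if $\omega_0$ and $\omega_1$ are minimizers for their divisors and $\pi$ is the sum of the paths in a decomposition of $\omega_1-\omega_0$, then $\omega_0+\pi$ is also a minimizer for $\dv\omega_1$. We refer to this as \emph{removing the cycles}.

\begin{lemm}\label{LemmCost}
For every divisor $E$, all $P,P'\in\Gh\setminus\{o\}$ and every $t\in\R$, the following hold.
\begin{enumerate}
\item\label{Exchange} $\rho_t(E+P)+\rho_t(E+P')\le\rho_t(E)+\rho_t(E+P+P')$.
\item\label{Shift} $g_{E+b,P}(t)=g_{E,P}(t+\alpha)-U(P)$ and $g_{E+a,P}(t)=g_{E,P}(t-\beta)-V(P)$.
\end{enumerate}
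\end{lemm}

\begin{proof}
If $\omega_0$ and $\omega_1$ are minimizers for $E$ and $E+P+P'$, some path $\pi$ from $o$ to $P$ is a part of $\omega_1-\omega_0$. Then \eqref{Quadratic} gives~\ref{Exchange}.

By \eqref{Parts}, \eqref{PsiShift} and the equality $U(o_j)=\alpha\kappa_j$,
\[
J_t(\omega+dU)=J_t(\omega)+\int_\Gamma\omega\,dU+J_t(dU)=J_{t+\alpha}(\omega)+U(\dv\omega)+J_t(dU).
\]
Since $dU$ is a flow with divisor $b$, we get $\rho_t(D+b)=\rho_{t+\alpha}(D)+U(D)+J_t(dU)$. Subtracting the cases $D=E$ and $D=E+P$ gives the first identity in~\ref{Shift}. The second one is obtained in the same way from $dV$, with $V(o_j)=-\beta\kappa_j$.
\end{proof}

\subsection{Formula for the solution}

\begin{theo}\label{TheoExplicit}
Under Hypothesis~\ref{HypoStep}, the functions
\[
A(t)=\rho_t(-a)-\rho_t(0),\qquad B(t)=\rho_t(0)-\rho_t(b)
\]
form a solution with parameters $(\alpha,h)$ and initial state $w$. Moreover,
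\begin{equation}\label{ABg}
A(t-\beta)=g_{0,a}(t)+V(a),\qquad B(t)=g_{0,b}(t).
\end{equation}
\end{theo}

\begin{proof}
\emph{Step 1. The constraint.} We have $A=g_{-a,a}$ and $B=g_{0,b}$. Lemma~\ref{LemmCost}.\ref{Shift} and \eqref{UaVb} give \eqref{ABg}, as well as
\[
A(t+\alpha)=\rho_t(b-a)-\rho_t(b)+h,\qquad B(t+\beta)=\rho_t(-a)-\rho_t(b-a)-h .
\]
Hence the two expressions for $y$ in \eqref{EqY} agree, and
\[
y(t)+h=\rho_t(-a)+\rho_t(b)-\rho_t(0)-\rho_t(b-a),\qquad R(t)=\rho_t(0)-\rho_t(b-a)-h .
\]
Lemma~\ref{LemmCost}.\ref{Exchange} with $E=-a$, $P=a$ and $P'=b$ shows that $y+h\ge0$.

\emph{Step 2. The reaction.} If $a=b$, then $R$ is constant. Otherwise, take $t$ outside the discrete exceptional set and let $\omega_0$ be a minimizer for the divisor $0$. Removing the cycles, we find a minimizer $\omega_0+\pi$ for $b-a$, where $\pi$ is a simple path from $a$ to $b$ in $\Gh$. If $\pi$ avoids $o$, then $R'(t)=0$.

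If $\pi$ passes through $o$, it consists of two disjoint paths in $\Gamma$, a path $\pi_1$ from $a$ to some $o_i$ and a path $\pi_2$ from some $o_j$ to $b$. Then $R'(t)=w^{(j)}(t)-w^{(i)}(t)$. Adding the two rays to $\pi_1$ and $\pi_2$, we obtain disjoint curves in the half-plane that join the axis to infinity, with $\kappa\to-\infty$ on the first and $\kappa\to+\infty$ on the second. This forces $\kappa_i<\kappa_j$, so that $j<i$ and $R'(t)>0$. Furthermore, \eqref{Quadratic} gives
\[
\rho_t(-a)+\rho_t(b)\le J_t(\omega_0+\pi_1)+J_t(\omega_0+\pi_2)=\rho_t(0)+\rho_t(b-a),
\]
whence $y(t)=-h$. This proves \eqref{EqR}.

\emph{Step 3. The initial state.} Fix a cell $I_c$, and set $\omega_0=-\nabla H_c$ and $\omega_1=-\nabla(H_c+S_c)$. By \eqref{DivNabla} and Lemma~\ref{LemmFaces}.\ref{Unbounded}, $\dv\omega_0=0$ and $\dv\omega_1=Z$, where $Z=b$ if $I_c\subset(0,\beta)$ and $Z=a$ if $I_c\subset(\beta,1)$. For $i\in\{c,c+1\}$ and every flow $\omega$, \eqref{Parts} and Lemma~\ref{LemmPotential} give
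\[
J_{i/N}(\omega)=\int_\Gamma\Bigl(\frac{\omega^2}2+(\zeta+d\Psi_i)\,\omega\Bigr)-\Psi_i(\dv\omega).
\]
By the same lemma, both $\omega_0$ and $\omega_1$ minimize the integrand over $\Z$ at almost every point. They are thus minimizers for their divisors at the two endpoints of $I_c$. Since $J_t(\omega)$ is affine in $t\in I_c$, they are minimizers for every $t\in I_c$.

Let $j$ be such that $w=w^{(j)}$ on $I_c$. By Lemma~\ref{LemmFaces}.\ref{Axis}, the flow $\omega_1-\omega_0=-\nabla S_c$ vanishes near every end other than $o_j$. Its net inflows add up to zero, so its net inflow at $o_j$ is $-1$. Hence $g_{0,Z}'=w^{(j)}=w$ on $I_c$. By \eqref{ABg}, this means that $z(0)=w$.
\end{proof}

\section{Proof of the main result}\label{SecProof}

We now fix an arbitrary normalized solution $(A,B)$, with parameters $(\alpha,h)$ and initial state $w$. With $r=\frac12\min(\alpha,\beta)$, we define for continuous $f:\R\to\R$
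\[
\norm f_*=\inf_{C\in\R}\ \sup_{\tau\in\R}\int_\tau^{\tau+r}|f(t)-C|\,dt\in[0,+\infty].
\]
This quantity is subadditive, invariant under translations, and lower semicontinuous for locally uniform convergence.

\subsection{Total boundedness of the translates implies almost periodicity}

\begin{prop}\label{PropReduction}
Suppose that, for every $\eta>0$, there exists $M$ such that any set of $M+1$ integers contains two distinct elements $m,m'$ with
\begin{equation}\label{Close}
\norm{A(\cdot+m)-A(\cdot+m')}_*\le\eta,\qquad\norm{B(\cdot+m)-B(\cdot+m')}_*\le\eta .
\end{equation}
Then $z$ is almost periodic in $L^2(0,1)$ and has precompact range.
\end{prop}

\begin{proof}
Consider on $\R$ the translation-invariant pseudometric
\[
d(\tau,\tau')=\osc\bigl(A(\cdot+\tau)-A(\cdot+\tau')\bigr)+\osc\bigl(B(\cdot+\tau)-B(\cdot+\tau')\bigr).
\]
Since $\norm{z(t)}_2$ is constant, $A$ and $B$ are uniformly continuous. All differences of their translates have a common modulus of continuity, so \eqref{Close} bounds $d(m,m')$ by a quantity that tends to $0$ with $\eta$. Hence $\Z$ is totally bounded for $d$. As $d(\tau,0)\to0$ when $\tau\to0$, the whole line is totally bounded for $d$. In particular, for every $\eta>0$, finitely many translates of $\{\tau\mid d(\tau,0)\le\eta\}$ cover $\R$, and so this set meets every sufficiently long interval.

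Take any real sequence $(\tau_n)$ and extract a subsequence which is Cauchy for $d$. The normalized translates of $(A,B)$ by $\tau_n$ then converge, uniformly on $\R$, to a pair $(\tilde A,\tilde B)$. By Proposition~\ref{PropWellPosed}, this pair is a solution and $z(\tau_n)$ converges weakly to its initial state $\tilde z(0)$. Since the convergence is uniform on $\R$, the normalized translates of $(\tilde A,\tilde B)$ by $-\tau_n$ converge to $(A,B)$, and so $\tilde z(-\tau_n)$ converges weakly to $z(0)$. Conservation of the norm gives $\norm{\tilde z(0)}_2\le\norm{z(0)}_2\le\norm{\tilde z(0)}_2$. Therefore $z(\tau_n)\to\tilde z(0)$ strongly, and the closure $\mathcal K$ of the range of $z$ is compact.

The map sending $f\in\mathcal K$ to its primitive $\int_0^{\,\cdot}f\in C^0([0,1])$ is continuous and injective, so its inverse is uniformly continuous. The primitive of $z(t+\tau)-z(t)$ is bounded by $d(\tau,0)$ for every $t$. Hence $\sup_t\norm{z(t+\tau)-z(t)}_2\to0$ as $d(\tau,0)\to0$, which completes the proof.
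\end{proof}

\subsection{Preliminary estimates of $g_{E,Z}$}\label{SecEstimates}

We choose data $(\alpha_n,h_n,w_n)$ satisfying \eqref{Compat} and Hypothesis~\ref{HypoStep}, with $N_n\to\infty$ cells, such that
\[
\alpha_n\to\alpha,\qquad h_n\to h,\qquad\norm{w_n-w}_2\to0,\qquad\min(\alpha_n,1-\alpha_n)\ge r .
\]
They are obtained by slightly perturbing $Q$ and the averages of $w$ over the cells. If $\alpha$ is rational with denominator $q$, we take $\alpha_n=\alpha$ and $N_n=2^nq$. Let $F_n$ be the associated convex functions and $(A_n,B_n)$ the normalized solutions given by Theorem~\ref{TheoExplicit}. By Proposition~\ref{PropWellPosed}, $(A_n,B_n)\to(A,B)$ locally uniformly.

In this subsection and in Lemma~\ref{LemmHeights}, we work with one of these approximations and omit the index $n$. The first lemma is a version of Jacobi inversion.

\begin{lemm}\label{LemmJacobi}
Choose a point $P_O$ on the boundary $\partial O\subset\Gh$ of each bounded face $O$. For every $m\in\Z$, there exist points $P_O^m\in\partial O$ such that, with $E_m=\sum_O(P^m_O-P_O)$, the function $g_{0,Z}(\cdot+m)-g_{E_m,Z}$ is constant for $Z\in\{a,b\}$.
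\end{lemm}

\begin{proof}
Let $\gamma_O$ be the unit flow around $\partial O$ and $L_O$ its length. For a real vector $\mathbf s=(s_O)$, let $\omega_{\mathbf s}$ be the sum over $O$ of the flows obtained by traveling the signed distance $s_O$ around $\partial O$, starting from $P_O$. The map $\mathbf s\mapsto(\int_\Gamma\omega_{\mathbf s}\gamma_{O'})_{O'}$ is continuous. It differs by a bounded map from the linear map
\[
\mathbf s\mapsto\Bigl(\sum_O\frac{s_O}{L_O}\int_\Gamma\gamma_O\gamma_{O'}\Bigr)_{O'},
\]
which is invertible because the $\gamma_O$ are linearly independent. By Brouwer's fixed point theorem, it is surjective.

We can thus choose $\mathbf s$ so that $m\,d\kappa-\omega_{\mathbf s}$ has zero integral along every cycle of $\Gh$. Then $m\,d\kappa=\omega_{\mathbf s}+df$ for some $f$ vanishing at all the ends, and $E_m=\dv\omega_{\mathbf s}$ has the required form. By \eqref{PsiShift} and \eqref{Parts},
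\[
J_{t+m}(\omega)=J_t(\omega)+m\int_\Gamma\omega\,d\kappa-m\kappa(\dv\omega)=J_t(\omega+\omega_{\mathbf s})-J_t(\omega_{\mathbf s})+(f-m\kappa)(\dv\omega).
\]
Minimizing over $\dv\omega=0$ and over $\dv\omega=Z$, we obtain $g_{0,Z}(t+m)=g_{E_m,Z}(t)-(f-m\kappa)(Z)$.
\end{proof}

We next bound the effect of a single point of the divisor. Both bounds hold over the whole time axis and are independent of the other points.

\begin{lemm}\label{LemmOnePoint}
Let $E$ be a divisor, $P,P'\in\Gh$ and $Z\in\{a,b\}$. Then
\begin{align}
\norm{g_{E+P,Z}-g_{E+P',Z}}_*&\le3\dist(P,P'),\label{Lipschitz}\\
\norm{g_{E+P,Z}-g_{E,Z}}_*&\le\lambda(P).\label{Height}
\end{align}
\end{lemm}

\begin{proof}
Let $\omega_0$ and $\omega_1$ be minimizers at time $t$ for $E+P'$ and $E+P+Z$. After removing the cycles, $\omega_1-\omega_0$ is a sum of at most two simple paths, so $|\omega_1-\omega_0|\le2$. Applying \eqref{Quadratic} to a shortest path $\pi$ from $P'$ to $P$ in $\Gh$, we get
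\[
\rho_t(E+P)+\rho_t(E+P'+Z)\le\rho_t(E+P')+\rho_t(E+P+Z)+3\dist(P,P').
\]
Exchanging $P$ and $P'$, we conclude that $|g_{E+P,Z}-g_{E+P',Z}|\le3\dist(P,P')$ everywhere, and \eqref{Lipschitz} follows.

For \eqref{Height} we may assume that $P\ne o$. Set $g=g_{E,P}$ and $f_Z=g_{E,Z}-g_{E+P,Z}$. By the definitions, $f_Z=g_{E,P}-g_{E+Z,P}$. Lemma~\ref{LemmCost} therefore shows that $f_Z\ge0$ and that
\[
f_b(t)=g(t)-g(t+\alpha)+U(P),\qquad f_a(t)=g(t)-g(t-\beta)+V(P).
\]
The intervals $(\tau,\tau+\beta)+\alpha$ and $(\tau+\beta,\tau+1)-\beta$ partition $(\tau,\tau+1)$ up to a point. Hence the integrals of $g$ cancel in the sum
\[
\int_\tau^{\tau+\beta}f_b+\int_{\tau+\beta}^{\tau+1}f_a=\beta U(P)+\alpha V(P)=\lambda(P).
\]
Both terms are nonnegative and $\tau$ is arbitrary, which gives \eqref{Height}.
\end{proof}

\subsection{Faces close to the axis}

The \emph{height} of a bounded face $O$ is $\lambda_O=\max_O\lambda$. In view of \eqref{Height}, we need to estimate the sum of the small heights.

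\begin{lemm}\label{LemmHeights}
For every $\lambda_0>0$,
\[
\sum_{\lambda_O\le\lambda_0}\lambda_O\le6\Bigl(\lambda_0+\sup_{\kappa\in\R}\bigl[F(0,\kappa)-F(\lambda_0,\kappa)\bigr]\Bigr).
\]
\end{lemm}

\begin{proof}
Let $P$ be a vertex off the axis, at which $\nu\ge3$ faces meet. Their slopes $(k,\sigma)$ are the vertices of a convex polygon $\Delta_P$, which is the opposite of the subdifferential of $F$ at $P$. These polygons have disjoint interiors and lie in the strip $0\le\sigma\le1$. Their vertices belong to the lattice $\{(k,\sigma)\mid k\in\Z,\ \sigma-\alpha k\in\Z\}$, of covolume $1$, so the area of $\Delta_P$ is at least $(\nu-2)/2\ge\nu/6$. Since each bounded face attains its height at a vertex,
\begin{equation}\label{Slices}
\sum_{\lambda_O\le\lambda_0}\lambda_O\le6\int_0^1\sum_{0<\lambda(P)\le\lambda_0}\lambda(P)\,l_P(\sigma)\,d\sigma,
\end{equation}
where $l_P(\sigma)$ is the length of the interval $\{k\mid(k,\sigma)\in\Delta_P\}$.

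Fix $\sigma\in(0,1)$ and set $G(\lambda)=\min_\kappa(F(\lambda,\kappa)+\kappa\sigma)$. This function is finite, because $F\ge\max(0,-\kappa)$. It is convex and piecewise affine, and $G'\le1$ because $k\ge-1$ for every circulation. If $(k,\sigma)\in\Delta_P$, then $-k$ is a subgradient of $G$ at $\lambda(P)$. For almost every $\sigma$, the jump of $G'$ at $\lambda$ is thus at least the sum of $l_P(\sigma)$ over the vertices with $\lambda(P)=\lambda$. The integrand in \eqref{Slices} is then at most
\[
\int_{(0,\lambda_0]}\lambda\,dG'(\lambda)=\lambda_0G'(\lambda_0^+)+G(0)-G(\lambda_0)\le\lambda_0+\sup_\kappa\bigl[F(0,\kappa)-F(\lambda_0,\kappa)\bigr].\qedhere
\]
\end{proof}

\begin{prop}\label{PropLow}
For every $\eta>0$, there exists $\lambda_0>0$ such that, for all large $n$, the bounded faces of $F_n$ satisfy $\sum_{\lambda_O\le\lambda_0}\lambda_O\le\eta$.
\end{prop}

\begin{proof}
The function $\kappa\mapsto F_n(0,\kappa)-F_n(\lambda,\kappa)$ is $1$-Lipschitz. Since $F_n(0,\kappa)\le\int_0^1(w_n-\kappa)^+$ and $F_n\ge\max(0,-\kappa)$, it is at most $\norm{w_n}_2^2/|\kappa|$. By Lemma~\ref{LemmHeights}, it is therefore enough to prove the following for each fixed $\kappa$ and $\eta>0$: there exists $k$ such that, for all large $n$ and all $\lambda\ge0$,
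\begin{equation}\label{Claim}
F_n(\lambda,\kappa)\ge F_n(0,\kappa)-3\eta-k\lambda .
\end{equation}

\emph{Case 1. $\alpha$ is rational.} Choose $n_0$ with $\norm{w_n-w_{n_0}}_1\le\eta$ for $n\ge n_0$. The proof of Lemma~\ref{LemmFaces}.\ref{Axis} shows that $F_n(0,\kappa)$ is the maximum of $\int_S(w_n-\kappa)$ over all measurable balanced sets $S$, a class independent of $n$. So $F_n(0,\kappa)\le F_{n_0}(0,\kappa)+\eta$. Take a circulation that is optimal for $F_{n_0}(0,\kappa)$. It has $\varepsilon=0$. By subdividing its steps, we obtain for each $n\ge n_0$ a circulation with the same $S$, $k$ and $\varepsilon$. Hence $F_n(\lambda,\kappa)\ge F_{n_0}(0,\kappa)-\eta-k\lambda$, and \eqref{Claim} follows.

\emph{Case 2. $\alpha$ is irrational.} Choose a $1$-periodic trigonometric polynomial $f$ with values in $(0,1)$ such that
\begin{equation}\label{ChoiceF}
\int_0^1(w-\kappa)f>\int_0^1(w-\kappa)^+-\eta .
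\end{equation}
Since $\alpha$ is irrational, there is a trigonometric polynomial $\chi$ with $\chi(\cdot+\alpha)-\chi=f-\int_0^1f$. Moreover, after adding a small constant to $f$, we may assume that $\int_0^1f=k\alpha-m$ for some integers $m$ and $k>\max|\chi'|$. The function $\Phi(t)=kt+\chi(t)$ is increasing, and $f_n=\Phi(\cdot+\alpha_n)-\Phi-m$ converges uniformly to $f$. So $0<f_n<1$ for large $n$.

For $\theta\in[0,1)$ and $c\in\Z$, set $\nu(c)=\lfloor\Phi(c/N_n)+\theta\rfloor$. Give the value $\nu(c+\alpha_nN_n)-\nu(c)-m\in\{0,1\}$ to the step leaving $c$, and the value $\nu(c)-\nu(c-1)\ge0$ to the jump leaving $c$. These values are $N_n$-periodic in $c$, and they define a circulation with $\varepsilon=0$ whose jumps add up to $k$. The average over $\theta$ of its value on the step leaving $c$ is $f_n(c/N_n)$. Hence
\[
F_n(\lambda,\kappa)\ge\sum_{c=0}^{N_n-1}f_n(c/N_n)\int_{I_c}(w_n-\kappa)-k\lambda .
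\]
The sum tends to the left-hand side of \eqref{ChoiceF}, whereas $\limsup_nF_n(0,\kappa)\le\int_0^1(w-\kappa)^+$. This proves \eqref{Claim}.
\end{proof}

\subsection{Faces away from the axis}

\begin{prop}\label{PropHigh}
For every $\lambda_0>0$, there exist an integer $K\ge1$ and $L>0$ such that, for all large $n$, $F_n$ has at most $K$ bounded faces of height larger than $\lambda_0$, and the boundary of each of them has length at most $L$.
\end{prop}

\begin{proof}
Take $K\ge\sup_n\norm{w_n}_1/\lambda_0$. By Lemma~\ref{LemmFaces}.\ref{Unbounded}, such a face has $1\le k\le K$, and $\sigma\in(0,1)$ is the fractional part of $k\alpha_n$. Distinct faces have distinct slopes, so there are at most $K$ of them.

For large $n$, the numbers $\sigma$ and $1-\sigma$ are bounded below by a positive constant. Indeed, they are multiples of $1/q$ if $\alpha$ is rational, and $k\alpha_n\to k\alpha\notin\Z$ if $\alpha$ is irrational. By \eqref{FaceBounds}, the faces under consideration lie in a fixed rectangle. Being convex, they have bounded Euclidean perimeter. Finally, $dU/ds$ and $dV/ds$ are integers, not both zero, so the length of an edge is at most the sum of the variations of $U$ and $V$ along it. This gives the bound $L$.
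\end{proof}

\subsection{Almost periodicity of the solutions}

\begin{proof}[Proof of Theorem~\ref{MainTheo}]
Let $\eta>0$. Take $\lambda_0$ as in Proposition~\ref{PropLow}, then $K$ and $L$ as in Proposition~\ref{PropHigh}, and set $M=\lceil KL/\eta\rceil^K$. Fix a set of $M+1$ integers.

Let $n$ be large. Cut the boundary of each bounded face of $F_n$ of height larger than $\lambda_0$ into $\lceil KL/\eta\rceil$ arcs of length at most $\eta/K$. By the pigeonhole principle, our set contains $m\ne m'$ such that, for each of these faces $O$, the points $P_O^m$ and $P_O^{m'}$ of Lemma~\ref{LemmJacobi} lie in the same arc.

We pass from $E_m$ to $E_{m'}$ by replacing $P_O^m$ with $P_O^{m'}$, one face at a time. Let $Z\in\{a,b\}$. If $\lambda_O>\lambda_0$, the replacement changes $g_{E,Z}$ by at most $3\eta/K$ for $\norm\cdot_*$, by \eqref{Lipschitz}. If $\lambda_O\le\lambda_0$, it changes $g_{E,Z}$ by at most $2\lambda_O$, by \eqref{Height} applied twice. Therefore
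\[
\norm{g_{E_m,Z}-g_{E_{m'},Z}}_*\le3\eta+2\sum_{\lambda_O\le\lambda_0}\lambda_O\le5\eta .
\]
By Lemma~\ref{LemmJacobi} and \eqref{ABg}, the pair $(A_n,B_n)$ satisfies \eqref{Close} with $5\eta$ in place of $\eta$.

The same pair $m,m'$ occurs for infinitely many $n$. By lower semicontinuity, $(A,B)$ satisfies \eqref{Close} with $5\eta$ for this pair. Since $M$ does not depend on the chosen set of integers, Proposition~\ref{PropReduction} applies and the theorem is proved.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{PropWellPosed}}\label{AppWellPosed}

We use the identities $A(t+\alpha)=B(t)-R(t)$, $B(t+\beta)=A(t)+R(t)$ and $y=A-B+R$. They give, almost everywhere,
\[
\frac d{dt}\norm{z(t)}_2^2=(B'-R')^2+(A'+R')^2-A'^2-B'^2=2R'y' .
\]
This vanishes, because $R'=0$ almost everywhere on $\{y>-h\}$ and $y'=0$ almost everywhere on $\{y=-h\}$.

Consider two normalized solutions with the same parameters and initial state. On $[0,\min(\alpha,\beta)]$ they have the same $A$ and $B$, so that $y_1-y_2=R_1-R_2$ there. By \eqref{EqR},
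\[
\frac12\frac d{dt}(y_1-y_2)^2=-(y_1+h)R_2'-(y_2+h)R_1'\le0 .
\]
As $y_1(0)=y_2(0)$, we get $R_1=R_2$ on this interval, and the states coincide on it. Iterating gives uniqueness for $t\ge0$. The case $t\le0$ follows from the fact that $(-A(\alpha-\cdot),-B(\beta-\cdot))$ is a solution whenever $(A,B)$ is. This proves~\ref{Unique}.

In~\ref{Closed}, conservation of the norm shows that $(A_n,B_n)$ is bounded in $H^1_{\rm loc}(\R)$. A subsequence thus converges weakly in this space and locally uniformly, and the initial states converge weakly. Condition \eqref{EqY} and the monotonicity of $R$ pass to the limit. If $y>-h$ on a compact interval, then $y_n>-h_n$ on it for large $n$, so that $R_n$ and hence $R$ are constant there. This gives \eqref{EqR}.\qed

\section{Proof of Lemma~\ref{LemmPotential}}\label{AppPotential}

The map $(i,l)\mapsto i+lp$ identifies $\mathcal G$ with the quotient of the square lattice $\Z^2$ by a sublattice of index $N$. Steps lift to the vector $(1,0)$ and jumps to $(0,-1)$. In this way $\mathcal G$ is embedded in a torus, and the homology class of a circulation is $(N\sigma,-k)$.

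\medskip
\emph{Step 1. Paths of maximal gain.} Let $P$ be a point of the half-plane and $X\ne Y$ two vertices of $\mathcal G$. Consider the admissible functions that have net outflow $1$ at $X$ and net inflow $1$ at $Y$, and are conserved elsewhere. Denote their maximal gain by $F(P)+T_P(X,Y)$, and set $T_P(X,X)=0$.

Let $\varphi$ be any circulation that is optimal at $P$. An edge of $\mathcal G$, traversed in either direction, is \emph{residual} if adding one unit to $\varphi$ in that direction preserves admissibility. Its gain is the resulting change in $W_P$. Any two vertices are joined by a residual walk. Indeed, all jumps are residual and, since $S$ is balanced, either each orbit is joined to the next one by a residual step, or each orbit is joined to the previous one by a residual reversed step. By optimality and concavity, no closed residual walk has positive gain.

It now follows from \eqref{Concave} that $T_P(X,Y)$ is the maximal gain of a residual walk from $X$ to $Y$, and that it is attained by a simple path. In particular, $T_P(X,Z)\ge T_P(X,Y)+T_P(Y,Z)$. Suppose that $X$ and $Y$ lie on a residual simple cycle of gain zero. Then $T_P(X,Y)=-T_P(Y,X)$ is the gain of the arc of this cycle from $X$ to $Y$, and
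\begin{equation}\label{Critical}
T_P(X,\cdot)=T_P(X,Y)+T_P(Y,\cdot).
\end{equation}

\emph{Step 2. Definition of $\Psi_i$.} Let $e$ be an edge of $F$, separating $O^+$ from $O^-$. By Lemma~\ref{LemmFaces}.\ref{Generic}, $C_e=\varphi_{O^+}-\varphi_{O^-}$ is a simple cycle. It is residual for $\varphi_{O^-}$ and has gain zero at every $P\in e$. Choose a vertex $X_e$ of $C_e$ and set
\[
\Psi_i(P)=T_P(X_e,i)-T_P(X_e,0)+\kappa(P)\frac iN,\qquad P\in e,\quad0\le i\le N .
\]
This function is continuous and piecewise affine on $e$. By \eqref{Critical}, it does not depend on the choice of $X_e$.

If two edges $e,e'$ are not parallel, then $C_e$ and $C_{e'}$ have linearly independent homology classes, by \eqref{Param}. These cycles therefore share a vertex, and the two definitions of $\Psi_i$ agree at a common endpoint of $e$ and $e'$. The edges meeting at a vertex off the axis, rays included, are never all parallel. Hence $\Psi_i$ is well defined and continuous on $\Gamma$.

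\medskip
\emph{Step 3. Values at the ends.} Let $P=o_j$ and let $e$ be the edge ending there, with $O^+=O_j$ and $O^-=O_{j-1}$. Since $\lambda=0$ and $\varepsilon=0$, every jump has gain zero, so $T_P(X_e,\cdot)$ is constant on each orbit. By Lemma~\ref{LemmFaces}.\ref{Axis}, $C_e$ contains the step $c\to c+1$ whenever $w=w^{(j)}$ on $I_c$. For such a $c$, \eqref{Critical} gives
\[
T_P(X_e,c+1)-T_P(X_e,c)=\int_{I_c}\bigl(w^{(j)}-\kappa_j\bigr).
\]
Both sides depend only on the orbit of $c$, and every orbit contains such a $c$. The identity thus holds for all $c$, and summing it gives $\Psi_i(o_j)=\psi_j(i/N)$.

\medskip
\emph{Step 4. Derivatives along an edge.} Fix $e$, and write $\bar k=k(O^+)-k(O^-)$ and $\bar\sigma=\sigma(O^+)-\sigma(O^-)$. Lift $C_e$ to $\Z^2$. Since $C_e$ is conserved at each vertex, it has a height function $H$, defined on the unit squares. This function increases by the value of $C_e$ when one crosses a step upwards or a jump to the right. We normalize it to vanish on the square below the segment from $(0,0)$ to $(1,0)$. The squares below and above the segment from $(c,0)$ to $(c+1,0)$ then carry the values of $\nabla H_c$ and $\nabla(H_c+S_c)$ on $e$, respectively.

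Around a vertex $Y\in\Z^2$ outside the lift of $C_e$, the four squares have the same height, which we denote by $\bar H(Y)$. Around a vertex on this lift they have exactly two consecutive heights, because $C_e$ is simple, and we let $\bar H(Y)$ be the mean of these two numbers. Then $\bar H$ is constant along each lifted copy of $C_e$. The increments of $H$ are periodic, with horizontal mean $\bar k/N$ and vertical mean $\bar\sigma$. So, if $\Lambda(i,l)=i\bar k/N+l\bar\sigma$, the function $\Lambda-\bar H$ descends to $\mathcal G$. Let $c_e$ be its value at $X_e$.

Take $P\in e$ at which $T_P(X_e,i)$ is differentiable in $s$, and a residual simple path of maximal gain from $X_e$ to $i$. By Step 1, we may replace its portion up to its last visit to $C_e$ by an arc of $C_e$. The path then follows $C_e$ and, if it leaves this cycle, never returns to it. Lift the path so that it ends at $Y=(i,0)$, and let $X$ be its starting point. Along the lifted path, $\bar H$ changes only on the edge that leaves $C_e$, and it changes there by $\pm\frac12$. Whether or not the path leaves $C_e$, every square $\square$ with corner $Y$ thus satisfies $H(\square)=\bar H(X)\pm\frac12$.

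By \eqref{Param}, the gain of a step has derivative $-\bar k/N=-\Lambda(1,0)$ with respect to $s$, and the gain of a jump has derivative $\bar\sigma=-\Lambda(0,-1)$. Summing along the path, we obtain $\frac d{ds}T_P(X_e,i)=\Lambda(X)-\Lambda(Y)$. Since $\Lambda(Y)=\frac iN\frac{d\kappa}{ds}$, it follows that
\[
\frac d{ds}\Bigl(T_P(X_e,i)+\kappa\frac iN\Bigr)=\Lambda(X)=c_e+\bar H(X)=c_e+H(\square)\pm\frac12 .
\]
Define $\zeta=\frac d{ds}T_P(X_e,0)-c_e$ on $e$. Then $\zeta+d\Psi_i=H(\square)\pm\frac12$ almost everywhere on $e$, for every square $\square$ with corner $(i,0)$. For $i\in\{c,c+1\}$, the two squares adjacent to the segment from $(c,0)$ to $(c+1,0)$ give the required inequalities.\qed

\end{document}
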